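\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\kHQ}{\kappa_{\rm HQ}}

\begin{document}
\title{Quarkonium transport coefficients beyond next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermal width and mass shift of a small quarkonium state are fixed by two transport coefficients, $\kappa$ and $\gamma$.
At weak coupling both are known through order $g^5T^3$, and to that order $\kappa$ equals the heavy quark momentum diffusion coefficient $\kHQ$.
We go beyond this order for both coefficients, starting from an exact relation between the chromoelectric correlators of different color channels.
We show that $\kappa$ and $\kHQ$ still agree at order $g^6$ and first differ at order $g^7$, where $\kappa/\kHQ=1+N_c\alpha_sm_D/(4T)$ and $m_D$ is the Debye mass.
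The octet-singlet and octet-octet coefficients follow to the same accuracy.
For $\gamma$ we compute the term of order $g^6\ln g$, which is $2C_FN_c\alpha_s^2Tm_D^2\ln(m_D/T)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
A quarkonium state that is small compared with the thermal wavelength probes the quark gluon plasma through its chromoelectric dipole moment.
If its binding energy can be neglected, the plasma enters only through two numbers, $\kappa$ and $\gamma$~\cite{BESV}.
A Coulombic $1S$ state of Bohr radius $a_0$ then has the thermal width and mass shift
\begin{equation}
\Gamma=3a_0^2\,\kappa,\qquad \delta M=\tfrac32a_0^2\,\gamma .
\label{widthshift}
\end{equation}
Brambilla, Escobedo, Vairo and Vander Griend~\cite{BEVV} applied these relations to lattice data and obtained $0.24\lesssim\kappa/T^3\lesssim4.2$ and $-3.8\lesssim\gamma/T^3\lesssim-0.7$.
They identified $\kappa$ with the heavy quark momentum diffusion coefficient $\kHQ$, and compared $\gamma$ with its value at order $g^4$.

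The coefficients $\kappa$ and $\kHQ$ are in fact defined by different correlators~\cite{EGM,SY}.
They agree through order $g^5$, and Eller, Ghiglieri and Moore~\cite{EGM} left open whether the agreement continues.
The expansion of $\gamma$ is also known only through order $g^5$.

This paper has two aims.
The first is to find the leading difference between $\kappa$ and $\kHQ$; the answer is Eq.~\eqref{mainkappa}.
The second is to compute the next term of $\gamma$; the answer is Eq.~\eqref{maingamma}.
Both are weak-coupling results, derived with the usual power counting of thermal effective field theory.
We do not analyze new lattice data.

Section~\ref{sec:background} gives the definitions and reviews earlier work.
Section~\ref{sec:calc} contains the derivations, and Section~\ref{sec:results} collects and discusses the results.
We conclude in Section~\ref{sec:conclusion}.
The response of the plasma to a static color source is computed in Appendix~\ref{app}.

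\section{Theoretical background}
\label{sec:background}

\subsection{Quarkonium: $\kappa$ and $\gamma$}
We consider SU($N_c$) gauge theory with $N_f$ massless quarks at temperature $T=1/\beta$ and zero chemical potential.
We write $d_A=N_c^2-1$, $C_F=d_A/(2N_c)$ and $m_D^2=g^2T^2(N_c/3+N_f/6)$.
We use dimensional regularization in $3-2\epsilon$ spatial dimensions.
This sets the vacuum self-energy of a static source, and the perturbative vacuum part of $\gamma$, to zero.

Let $W(\tau,0)$ be the fundamental Wilson line along Euclidean time at ${\bf x}=0$.
We define the transported electric field and the Polyakov line,
\begin{equation}
X_i(\tau)=W^\dagger(\tau,0)\,gE_i(\tau)\,W(\tau,0),\quad P=W(\beta,0)=e^{i\Theta}.
\end{equation}
They obey $X_i(\tau+\beta)=P^\dagger X_i(\tau)P$.
The singlet-octet correlator and its spectral function $\rho$ are~\cite{SY}
\begin{align}
G(\tau)&=-\frac{1}{6N_c}\big\langle X_i^a(\tau)X_i^a(0)\big\rangle\nonumber\\
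&=\int\frac{d\omega}{2\pi}\,e^{-\omega\tau}\,[1+n_B(\omega)]\,\rho(\omega),
\label{spectral}
\end{align}
where $n_B$ is the Bose distribution.
The transport coefficients are
\begin{equation}
\kappa+i\gamma=2\int_0^\infty dt\,G(it).
\label{def}
\end{equation}
Thus $\kappa=\lim_{\omega\to0}T\rho(\omega)/\omega$.
We call this limit the {\em zero-frequency weight} of a correlator.

The spectral function has an even part, $\rho_e$.
Inserting Eq.~\eqref{spectral} into Eq.~\eqref{def} gives $\gamma=\gamma_s+\gamma_a$~\cite{SY}, with
\begin{equation}
\gamma_s=-\int_0^\beta\! d\tau\,G(\tau),\quad
\gamma_a=-\int\frac{d\omega}{2\pi}\coth\frac{\beta\omega}{2}\,\frac{\rho_e(\omega)}{\omega}.
\label{split}
\end{equation}
Time translation invariance gives the reflected correlator,
\begin{equation}
G(\beta-\tau)=-\frac1{3N_c}\big\langle\Tr\,PX_i(\tau)P^\dagger X_i(0)\big\rangle .
\label{reflect}
\end{equation}
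Its spectral function is $-\rho(-\omega)$.
Hence its zero-frequency weight is again $\kappa$, and $\rho_e$ is the spectral function of $[G(\tau)-G(\beta-\tau)]/2$.

\subsection{Heavy quarks and other color channels}
Consider a static source that the electric field takes from an irreducible representation $R$ to another one, $R'$.
The vertex is $\Lambda^agE_i^a$, where the matrices $\Lambda^a$ are covariant,
\begin{equation}
T^c_{R'}\Lambda^a-\Lambda^aT^c_R=if^{cab}\Lambda^b .
\label{cov}
\end{equation}
The corresponding correlator has a Wilson line in $R'$ from $0$ to $\tau$, and one in $R$ from $\tau$ to $\beta$.
By covariance, all Wilson lines can be absorbed into $X_i$ and $P$:
\begin{align}
G_{R\to R'}(\tau)&=-\frac1{6N_c}\big\langle K^{ab}X_i^a(\tau)X_i^b(0)\big\rangle,\label{GRR}\\
K^{ab}&=\frac{d_A\Tr[P_R\Lambda^{a\dagger}\Lambda^b]}{L_R\Tr[\Lambda^{c\dagger}\Lambda^c]} .
\end{align}
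Here $L_R=\langle\Tr P_R\rangle/\dim R$ is the Polyakov loop.
The normalization makes all channels equal at leading order.
We denote the zero-frequency weight of $G_{R\to R'}$ by $\kappa_{R\to R'}$.

The channel $1\to A$, with $A$ the adjoint representation, gives $G(\tau)$.
The channel $A\to1$ gives $G(\beta-\tau)/L_A$.
The channel $F\to F$ gives the heavy quark correlator of Refs.~\cite{CT,CLM}, so $\kHQ=\kappa_{F\to F}$.
Octet-octet transitions correspond to $A\to A$ with $(\Lambda^a)_{bc}=d^{abc}$.

\subsection{Earlier determinations}
At leading order the heavy quark coefficient is~\cite{CM}
\begin{align}
\kHQ^{\rm LO}=\frac{C_Fg^4T^3}{18\pi}\bigg[&\Big(N_c+\frac{N_f}2\Big)\Big(\ln\frac{2T}{m_D}+\xi\Big)\nonumber\\
&+\frac{N_f}{2}\ln2\bigg],
\label{kLO}
\end{align}
with $\xi\approx-0.64718$.
Reference~\cite{CM} also computed the $g^5$ term, and found that the ordering of the Wilson lines does not yet matter there.
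The $g^4$ and $g^5$ terms of $\gamma$ were obtained in Refs.~\cite{BGVP,EGM}; they are the first line of Eq.~\eqref{maingamma}.
The real-time potential has been studied beyond leading order for distances $r\gg1/T$, but without its soft real term of order $g^6r^2T^3$~\cite{CMS}.

The Euclidean correlators are known at order $g^4$.
At that order~\cite{SY}
\begin{equation}
\rho_e(\omega)=\frac{2\pi}{3}C_FN_c\alpha_s^2|\omega|^3 .
\label{rhoe}
\end{equation}
Reference~\cite{BPSV} traced this asymmetry to the Matsubara zero mode of the Wilson line, an observation on which we build.
It also showed that the $A\to A$ and $F\to F$ correlators agree at order $g^4$ up to a color factor.
The same scaling is seen on the lattice~\cite{TUM}.
We will also need the Polyakov loop~\cite{Pol},
\begin{equation}
L_R=1+\frac{C_R\alpha_sm_D}{2T}+O(g^4\ln g),
\label{pol}
\end{equation}
where $C_R$ is the quadratic Casimir.

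Non-perturbatively, a more recent fit of lattice bottomonium widths gives $\kappa/T^3=1.88\pm0.16$, with the thermal mass shift taken to vanish~\cite{BMSVV}.
The coefficient $\kHQ$ has been computed with dynamical quarks~\cite{HotQCD}.
In strongly coupled ${\cal N}=4$ super Yang--Mills theory, $\kappa$ and $\kHQ$ are found to differ~\cite{NSY}.

\section{The Polyakov line as a color source}
\label{sec:calc}

\subsection{An exact relation between the channels}
We expand $P_R=1+i\Theta^cT_R^c+O(\Theta^2)$ in $K^{ab}$.
The linear term contains an invariant tensor with three adjoint indices, so
\begin{equation}
\frac{d_A\Tr[T_R^c\Lambda^{a\dagger}\Lambda^b]}{\Tr[\Lambda^{e\dagger}\Lambda^e]}=x\,if^{cab}+y\,d^{cab}.
\label{xy}
\end{equation}
Applying Eq.~\eqref{cov} twice gives $T^c_{R'}\Lambda^aT^c_R=\frac12(C_R+C_{R'}-N_c)\Lambda^a$.
We contract Eq.~\eqref{xy} with $if^{cab}$ and use Eq.~\eqref{cov} once more, which yields
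\begin{equation}
x=\frac12+\frac{C_R-C_{R'}}{2N_c}.
\label{x}
\end{equation}
Thus $x=0$ for $1\to A$, $x=1$ for $A\to1$, and $x=1/2$ whenever $R=R'$.
The term proportional to $y$ drops out of Eq.~\eqref{GRR}, because $d^{abc}\Theta^aX_i^bX_i^c$ is odd under charge conjugation.

Color symmetry implies that $\langle P_R\rangle$ is $L_R$ times the unit matrix.
Therefore $\langle K^{ab}\rangle=\delta^{ab}$ exactly.
We split Eq.~\eqref{GRR} into the product $\langle K^{ab}\rangle\langle X_i^aX_i^b\rangle$ and a connected part, and find
\begin{equation}
G_{R\to R'}=G+\frac{x\,G_1+G_2^{RR'}}{L_R},
\label{expand}
\end{equation}
where
\begin{align}
G_1(\tau)&=\frac{f^{abc}}{6N_c}\big\langle\Theta^aX_i^b(\tau)X_i^c(0)\big\rangle,\label{G1}\\
G_2^{RR'}(\tau)&=-\frac1{6N_c}\big\langle Q^{ab};X_i^a(\tau)X_i^b(0)\big\rangle .
\end{align}
Here $Q^{ab}$ collects the terms of $L_RK^{ab}$ of second and higher order in $\Theta$, and $\langle{\cal O};{\cal O}'\rangle=\langle{\cal OO}'\rangle-\langle{\cal O}\rangle\langle{\cal O}'\rangle$.

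The function $G_1$ is the same in all channels.
For $A\to1$, Eq.~\eqref{expand} reads
\begin{equation}
G(\beta-\tau)=L_AG(\tau)+G_1(\tau)+G_2^{A1}(\tau).
\label{A1}
\end{equation}
We use this to eliminate $G_1$ from Eq.~\eqref{expand}, and take zero-frequency weights.
Since $G(\tau)$ and $G(\beta-\tau)$ have the same weight, we obtain the exact relation
\begin{equation}
\kappa_{R\to R'}=\kappa\left[1-x\,\frac{L_A-1}{L_R}\right]+\frac{\kappa_2^{RR'}-x\,\kappa_2^{A1}}{L_R},
\label{exact}
\end{equation}
where $\kappa_2$ is the zero-frequency weight of $G_2$.
The term linear in $\Theta$ could have produced a difference between the channels at order $g^6$.
It has been removed to all orders.

\subsection{Size of the remainder}
\label{sec:remainder}
We now show that $\kappa_2=O(g^{22/3}T^3)$.
Logarithms of $g$ are not displayed in this subsection.

A diagram for $G_2$ contains at least two factors of $\Theta=g\oint d\tau A_0+\dots$, and it must link them to the electric fields.
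This takes at least four more powers of $g$ than the corresponding diagram for $G$.
The only exception would be the product $\langle\Theta X_i\rangle\langle\Theta X_i\rangle$, which vanishes by rotational invariance.
We have to check whether a small scale can compensate these powers.

A line that leaves $\oint d\tau A_0$ is static.
The factor $\beta$ from the time integral cancels the factor $T$ in its propagator.
The line therefore acts as a classical potential of order $g^2Y(r)$, where
\begin{equation}
Y(r)=\frac{e^{-m_Dr}}{4\pi r},\qquad Y(0)=-\frac{m_D}{4\pi},
\end{equation}
and the value at the origin is that of dimensional regularization.
We refer to each such insertion as a {\em source}.

{\em Hard modes.}
For momenta of order $T$ there is no small scale.
A free gluon cannot carry zero energy, so a zero-frequency weight requires a scattering and starts at order $g^4$.
Two sources bring this to $g^8T^3$.

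{\em Soft modes.}
For momenta and frequencies of order $m_D$, the only scale in the hard thermal loop (HTL) propagators and vertices is $m_D$.
The temperature enters through Bose factors $T/\omega$: one overall, and at most one for each additional loop.
A contribution with $n$ sources and $j$ additional loops is therefore at most of order
\begin{equation}
g^2Tm_D^2\;g^{2n}\,(g^2T/m_D)^j .
\end{equation}
For $n\ge2$ this is again at most $g^8T^3$.

{\em Long times.}
A source attached to the Wilson line gives a factor of order $g^2Y(0)t\sim g^3Tt$, which exceeds $g^2$ for $t\gg1/m_D$.
At such times the soft modes can be integrated out.
They give the adjoint line the complex energy $-\frac12N_c\alpha_s(m_D+iT)$~\cite{BGVP}.

The slowest electric fields that remain are the Landau-damped transverse ones.
For these modes $\langle AA\rangle=Te^{-\lambda_kt}/k^2$, with $\lambda_k=4k^3/(\pi m_D^2)$~\cite{Baym}.
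The longitudinal field decays faster, and plasmon tails oscillate and so do not build up at zero frequency.
Hence
\begin{align}
G(it)&\simeq-\frac23g^2C_FT\,e^{-\frac12N_c\alpha_s(T-im_D)t}\!\int\!\frac{d^3k}{(2\pi)^3}\frac{\lambda_k^2}{k^2}e^{-\lambda_kt}\nonumber\\
&\propto g^2Tm_D^{2/3}\,t^{-7/3}\,e^{-\frac12N_c\alpha_s(T-im_D)t}.
\label{tail}
\end{align}
The exponential cuts off the time integral at $t\sim1/(g^2T)$, where $k\sim g^{4/3}T$.
At these momenta, collisions and magnetic self-interactions are corrections of relative order $g^2T/k\sim g^{2/3}$.
With $n$ sources on the Wilson line, this region contributes
\begin{equation}
g^2Tm_D^{2/3}\,(g^2T)^{4/3}\left(\frac{g^3T}{g^2T}\right)^{\!n}\sim g^{16/3+n}\,T^3 .
\label{longtime}
\end{equation}
For $n=2$ this is $g^{22/3}T^3$.
A source attached to the long-wavelength gluon is less effective.
Its potential, averaged over the volume $k^{-3}$, is of order $g^2k^3/m_D^2\sim g^2\lambda_k$, so it costs $g^2$.

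Two still slower sectors remain.
The magnetic scale $k\sim g^2T$ contributes $g^2T\int dk\,\lambda_k\sim g^8T^3$ even without sources.
Color-singlet hydrodynamic modes escape the exponential in Eq.~\eqref{tail}, but they carry no growing phase.
They act through the drag force, of order $g^4T^2$ times the flow velocity.
The velocity correlator has an integrable $t^{-3/2}$ tail, so these modes contribute no more than $g^8T^3$.

The largest contribution to $\kappa_2$ is thus Eq.~\eqref{longtime} with $n=2$.
Equations~\eqref{pol} and~\eqref{exact} then give
\begin{equation}
\kappa_{R\to R'}=\kappa\left[1-x\,\frac{N_c\alpha_sm_D}{2T}\right]+O(g^{22/3}T^3).
\label{kx}
\end{equation}

\subsection{The logarithmic term of $\gamma$}
We separate Eq.~\eqref{def} into regions~\cite{BS}.
The purely hard region gives the known $g^4$ term and a $g^6$ term.
It depends on $m_D$ only polynomially, so it contains no $\ln m_D$.
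Long times contribute to the imaginary part through the phase in Eq.~\eqref{tail}.
By Eq.~\eqref{longtime} with $n=1$, this happens at order $g^{19/3}$, beyond our accuracy.
Any term of order $g^6\ln g$ must therefore come from the mixed region or from the soft region.

{\em Mixed region.}
For $t\sim1/T$ the soft field $A_0$ is a constant background.
It can be gauged away at the price of twisted boundary conditions~\cite{GPY}.
The free correlator of $X_i$ is then a sum over images,
\begin{equation}
G(\tau)=\frac{g^2C_F}{\pi^2}\sum_{n\in\mathbb Z}\frac{c_n}{(\tau+n\beta)^4},
\end{equation}
with
\begin{equation}
c_n=\frac{\langle\Tr P_A^n\rangle}{d_A}=1-\frac{n^2N_c}{2d_A}\langle\Theta^a\Theta^a\rangle+\dots\,.
\end{equation}
The soft expectation value $\langle\Theta^a\Theta^a\rangle$ has terms of order $g^3$ and $g^4\ln g$.
It could thus contribute to $\gamma$ at orders $g^5$ and $g^6\ln g$.

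However, $c_n=c_{-n}$.
At $\tau=it$ the images $n$ and $-n$ are complex conjugates, in any dimension, and the term $n=0$ is scaleless.
This region therefore gives no imaginary part in Eq.~\eqref{def}.
Hard loop corrections and operators with more soft fields or derivatives enter at order $g^7$ or higher.

{\em Soft region, $\gamma_s$.}
The integral $\gamma_s$ in Eq.~\eqref{split} is a static quantity.
Its soft part can be computed in electrostatic QCD, where $E_i=\pm D_iA_0$.
The equation of motion of $A_0$ gives
\begin{equation}
\gamma_s^{\rm soft}=\frac{g^2\beta}{6N_c}\big\langle(D_iA_0)^a(D_iA_0)^a\big\rangle=-\frac{g^2\beta m_D^2}{6N_c}\langle A_0^aA_0^a\rangle ,
\end{equation}
up to higher orders.
We obtain the condensate as $\langle A_0^aA_0^a\rangle=2T\,\partial f/\partial m_D^2$ from the two-loop free energy of the three-dimensional theory~\cite{BN},
\begin{equation}
f=d_A\left[-\frac{m_D^3}{12\pi}+g^2N_cT\,J\right].
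\end{equation}
The two-loop integral is
\begin{align}
J&=-\int_{\bf p,q}\frac{q^2-({\bf q}\cdot\hat{\bf p})^2}{p^2\,(q^2+m_D^2)\,[({\bf p}+{\bf q})^2+m_D^2]}\nonumber\\
&=\frac{m_D^2}{16\pi^2}\left[\frac1{4\epsilon}+\ln\frac{\mu}{2m_D}+\frac34\right].
\label{J}
\end{align}
It follows that
\begin{equation}
\gamma_s^{\rm soft}=\frac13C_F\alpha_sm_D^3-\frac23g^4C_FN_cT\,J+\dots\,.
\label{gs}
\end{equation}
Here and below, the dots stand for terms of order $g^6$ with neither a pole nor a logarithm, and for higher orders.

{\em Soft region, $\gamma_a$.}
For soft frequencies, $G_1$ is of relative order $g^2$.
The terms $(L_A-1)G$ and $G_2$ in Eq.~\eqref{A1} are of relative order $g^3$ and $g^4$.
To leading order, $\rho_e$ is therefore the spectral function of $-G_1/2$.
Appendix~\ref{app} shows that $-G_1/2$ is the first-order change of $G$ when the gluons move in the potential
\begin{equation}
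V(r)=-\tfrac12g^2N_c\,Y(r).
\label{V}
\end{equation}

Let $\chi(\omega)$ be the retarded response of $E_i({\bf 0})$ to a point dipole, and let $\delta\chi$ be its first-order change in $V$.
Without the potential, the spectral function is $\rho_0=2g^2C_F\operatorname{Im}\chi$.
The Wilson line multiplies the correlator by $e^{V(0)\tau}$, which shifts the frequency by $V(0)$.
With $1+n_B\simeq T/\omega$ we get
\begin{equation}
\rho_e=2g^2C_F\operatorname{Im}\delta\chi+V(0)\,\omega\,\partial_\omega(\rho_0/\omega).
\end{equation}
We insert this into Eq.~\eqref{split}, replace $\coth(\beta\omega/2)$ by $2T/\omega$, and use the dispersion relation for $\chi$:
\begin{equation}
\gamma_a^{\rm soft}=-2g^2C_FT\left[\delta\chi'(0)+\tfrac12V(0)\operatorname{Re}\chi''(0)\right].
\end{equation}
This is of order $g^6$.
The second term is a product of one-loop integrals and is finite.
For the first term, Appendix~\ref{app} gives $\delta\chi'(0)=\frac23g^2N_cJ$ plus a finite part.
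Hence
\begin{equation}
\gamma_a^{\rm soft}=-\frac43g^4C_FN_cT\,J+\dots\,.
\label{ga}
\end{equation}

Adding Eqs.~\eqref{gs} and~\eqref{ga}, the soft term of order $g^6$ is
\begin{equation}
-2C_FN_c\alpha_s^2Tm_D^2\left[\frac1{4\epsilon}+\ln\frac{\mu}{m_D}\right]+\dots\,.
\label{softsum}
\end{equation}
The hard region cancels the pole.
Since its only scale is $T$, it replaces $\mu$ by a multiple of $T$.

\section{Results and comparisons}
\label{sec:results}
We use Eq.~\eqref{kx} with $x=1/2$ to express $\kappa$ through $\kHQ$.
With Eq.~\eqref{x}, we then find for every channel
\begin{equation}
\kappa_{R\to R'}=\kHQ\left[1+\frac{(C_{R'}-C_R)\,\alpha_sm_D}{4T}\right]+O(g^{22/3}T^3).
\label{allchannels}
\end{equation}
To this accuracy the bracket equals $(L_{R'}/L_R)^{1/2}$.
The coefficient that enters the quarkonium width is
\begin{equation}
\boxed{\kappa=\kHQ\left[1+\frac{N_c\alpha_sm_D}{4T}\right]+O(g^{22/3}T^3)}
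\label{mainkappa}
\end{equation}
where the error is again up to logarithms.

This answers the question of Ref.~\cite{EGM}.
All terms of $\kappa$ and $\kHQ$ through order $g^6$ coincide, although neither coefficient has been computed to that order.
The first difference is of order $g^7$ and is positive.
It is known in closed form, because only Eq.~\eqref{kLO} is needed for it.
For $N_c=N_f=3$ it is
\begin{equation}
\kappa-\kHQ\simeq4\pi\sqrt{6\pi}\,\alpha_s^{7/2}\,T^3\left(\ln\frac1g+0.0743\right).
\end{equation}

The correction has a simple interpretation.
Screening lowers the energy of the octet by $V(0)=N_c\alpha_sm_D/2$.
At leading order $\rho$ is odd, so $(1+n_B)\rho$ has slope $\kappa/(2T)$ at $\omega=0$.
Shifting the frequency by $V(0)$ then reproduces Eq.~\eqref{mainkappa}.

By the same argument, a small change in the scheme for the octet energy changes $\kappa$ and $L_A^{1/2}$ by the same factor.
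A measured width should therefore be converted to the heavy quark coefficient with
\begin{equation}
\kHQ\simeq\frac{\Gamma}{3a_0^2\,L_A^{1/2}},
\end{equation}
where the factor $L_A^{1/2}$ is the correction to the extraction of Ref.~\cite{BEVV}.
Corrections from the binding energy~\cite{BLMV} and from higher multipoles must be included separately.

Equation~\eqref{allchannels} also fixes the other two rates of the Lindblad equation.
Through order $g^7$,
\begin{equation}
\kappa_{A\to A}=\kHQ,\qquad \kappa_{A\to1}=\kHQ\,L_A^{-1/2}.
\end{equation}
The use of a single $\kappa$ for all transitions, as in Refs.~\cite{BESV,BEVV}, is thus justified through order $g^6$ and fails at order $g^7$.
The first equality extends the Casimir scaling of Refs.~\cite{BPSV,TUM} to the zero-frequency limit through order $g^7$.

For the dispersive coefficient, Eqs.~\eqref{gs} and~\eqref{softsum} and the known hard term~\cite{BGVP} give
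\begin{equation}
\boxed{\begin{aligned}
\gamma={}&-2\zeta(3)C_F\Big(\frac43N_c+N_f\Big)\alpha_s^2T^3+\frac13C_F\alpha_sm_D^3\\
&+2C_FN_c\alpha_s^2\,Tm_D^2\ln\frac{m_D}{T}+O(g^6T^3).
\end{aligned}}
\label{maingamma}
\end{equation}
The second line is new, and its error contains no logarithm of $g$.
One third of the logarithm comes from the static integral $\gamma_s$.
Two thirds come from the even part of the spectral function, which is absent from the spectral representation of $\gamma$ in Ref.~\cite{BEVV}.
The cancellation in the mixed region also confirms that the known $g^5$ term is complete.

For $N_c=N_f=3$, Eq.~\eqref{maingamma} reads
\begin{equation}
\frac{\gamma}{T^3}=-22.44\,\alpha_s^2+36.37\,\alpha_s^{5/2}+24\pi\,\alpha_s^3\ln\alpha_s+O(\alpha_s^3).
\end{equation}
The new terms are large at realistic couplings.
At $\alpha_s=0.3$, the first two terms of $\gamma/T^3$ are $-2.0$ and $+1.8$, while the coefficient of $\ln(m_D/T)$ is $4.1$.
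The overlap noted in Ref.~\cite{BEVV} between the leading order $\gamma$ and the lattice range is therefore no evidence of convergence.
The bracket in Eq.~\eqref{mainkappa} is $1.10$ at $\alpha_s=0.1$ and about $1.5$ at $\alpha_s=0.3$.
At the latter coupling it only indicates the possible size of the effect.

\section{Conclusion}
\label{sec:conclusion}
The chromoelectric correlators of different color channels differ only by insertions of the Polyakov line, which act as static color sources.
The term linear in the source can be eliminated exactly from the zero-frequency limit, which leads to Eq.~\eqref{exact}.
As a result, the quarkonium and heavy quark coefficients agree through order $g^6$, and their first difference is given by Eq.~\eqref{mainkappa}.
The same linear term does contribute to $\gamma$.
Together with the two-loop condensate of $A_0$, it gives the $g^6\ln g$ term in Eq.~\eqref{maingamma}.

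We have not computed the non-logarithmic $g^6$ term of $\gamma$, which requires a hard three-loop calculation.
Nor do our results narrow the non-perturbative ranges near the crossover.
They do suggest a lattice test.
Equations~\eqref{expand} and~\eqref{A1} imply that $[G(\tau)+G(\beta-\tau)/L_A]/2$ equals the heavy quark correlator up to relative order $g^4$, and all the quantities in this relation are Euclidean.

\appendix
\section{Response to a static color source}
\label{app}
{\em The potential.}
Equation~\eqref{G1} can be written as
\begin{equation}
-\frac12G_1=\frac{i}{6N_c}\big\langle\Tr\,[\Theta,X_i(\tau)]X_i(0)\big\rangle .
\end{equation}
An insertion of $\Theta^a$ is the derivative with respect to $j^a$ of an average weighted with $e^{j^a\Theta^a}$.
At lowest order this weight generates the background $gA_0=g^2j\,Y(r)$.
A field component with $[j,X]=qX$ then has the covariant derivative $\partial_\tau-iqg^2Y$, so the first-order change of its correlator is proportional to $q$.

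The commutator in $G_1$ supplies a second factor of $q$.
Summed over $j=T^a$ and averaged over the field components, $q^2$ becomes $N_c$.
Comparing with $G=-\langle\Tr X_iX_i\rangle/(3N_c)$, we see that $-G_1/2$ is the first-order change of $G$ for $q=-iN_c/2$.
The covariant derivative is then $\partial_\tau+V$, with $V$ given by Eq.~\eqref{V}.

{\em The quadratic Lagrangian.}
Let $(a_0,{\bf a})$ be the charged fluctuation with real frequency $\omega$.
Its electric field is ${\bf e}=i(\omega-V){\bf a}-\nabla a_0$.
The induced HTL current is $m_D^2\int_vv^\mu w$, where $\int_v$ averages over unit vectors ${\bf v}$, $v^\mu=(1,{\bf v})$, and $(v\cdot D)w={\bf v}\cdot{\bf E}$~\cite{BI}.
This equation is solved by $w=-A_0+(v\cdot D)^{-1}\partial_t(v\cdot A)$.
Linearizing around the static background gives
\begin{align}
{\cal L}={}&|{\bf e}|^2-|\nabla\times{\bf a}|^2-i\nabla V\cdot(a_0^*{\bf a}-{\bf a}^*a_0)+m_D^2|a_0|^2\nonumber\\
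&-m_D^2\,\omega\int_v(v\cdot a)^*\frac{1}{\omega-V+i{\bf v}\cdot\nabla}\,(v\cdot a),
\label{L}
\end{align}
with $\omega\to\omega+i0$.
As a check, consider the gauge transformation $\delta{\bf a}=\nabla\phi$, $\delta a_0=i(\omega-V)\phi$.
It changes ${\cal L}$ by $i\phi\,a_0^*(\nabla^2-m_D^2)V$ plus the conjugate term, which vanishes away from the source.

We add the dipole coupling ${\bf d}^*\cdot{\bf e}({\bf 0})+{\rm c.c.}$ and define $\chi$ by ${\bf e}({\bf 0})=\chi\,{\bf d}$.
For $V=0$,
\begin{equation}
\chi=\frac13\int_{\bf p}\left[\frac{2\omega^2}{p^2-\omega^2+\Pi_T}-\frac{p^2}{p^2+\Pi_L}\right].
\end{equation}
At small frequency $\Pi_L=m_D^2[1+i\pi\omega/(2p)-\omega^2/p^2+\dots]$.
The transverse term has no $\omega^2$ part in dimensional regularization.
Thus $\operatorname{Re}\chi''(0)$ involves only the convergent integrals $\int_{\bf p}(p^2+m_D^2)^{-n}$ with $n=2,3$, as used in the text.

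{\em First order in $V$.}
The change $\delta\chi$ is the part of $\int d^3x\,{\cal L}$ linear in $V$, evaluated on the solution for $V=0$.
We take ${\bf d}$ to be a real unit vector and average over its direction.
In Coulomb gauge and at small $\omega$, the solution is
\begin{equation}
a_0=-{\bf d}\cdot\nabla Y,\quad a_i=-i\omega{\cal A}_{ij}d_j,\quad {\cal A}_{ij}=\frac{\delta_{ij}+\hat r_i\hat r_j}{8\pi r}.
\end{equation}
The explicit $V(0)$ in the dipole coupling multiplies ${\cal A}_{ij}({\bf 0})$, which is scaleless.

After an integration by parts, the Yang--Mills terms of Eq.~\eqref{L} that are linear in $V$ become
\begin{equation}
2iV({\bf a}\cdot\nabla a_0^*-{\bf a}^*\cdot\nabla a_0)-2\omega V|{\bf a}|^2 .
\label{vertex}
\end{equation}
Only the first of these contributes at order $\omega$.
It gives
\begin{equation}
\delta\chi'_{\rm YM}(0)=-\frac43\int d^3x\,V{\cal A}_{ij}\partial_i\partial_jY=\frac23g^2N_c\,J ,
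\end{equation}
where the last step is a Fourier transform to Eq.~\eqref{J}.
The logarithm can also be read off in position space, where
\begin{equation}
J=\frac1{16\pi^2}\int\frac{dr}{r^3}\,e^{-2m_Dr}\,(1+m_Dr+m_D^2r^2).
\end{equation}
The $1/r$ term of the integrand has coefficient $(2-2+1)\,m_D^2=m_D^2$, in agreement with Eq.~\eqref{J}.

The HTL term of Eq.~\eqref{L} carries an explicit factor $\omega$, so only $a_0$ enters it at this order.
We use
\begin{equation}
(i{\bf v}\cdot\nabla+i0)^{-1}h({\bf x})=-i\int_0^\infty ds\,h({\bf x}-{\bf v}s)
\end{equation}
on both sides of $V$, and obtain
\begin{equation}
\delta\chi'_{\rm HTL}(0)=\frac{m_D^2}{3}\int_v\int d^3x\,V\,\nabla\varphi_+\cdot\nabla\varphi_- ,
\end{equation}
with $\varphi_\pm({\bf x})=\int_0^\infty ds\,Y(|{\bf x}\pm{\bf v}s|)$.
The integral converges at large $r$ because $V$ is screened.
By power counting it could diverge logarithmically at small $r$.
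There, however,
\begin{equation}
\nabla\varphi_\pm\simeq-\frac{\hat{\bf r}\pm{\bf v}}{4\pi(r\pm{\bf v}\cdot{\bf x})},
\end{equation}
and $(\hat{\bf r}+{\bf v})\cdot(\hat{\bf r}-{\bf v})=0$.
The corrections are suppressed by $m_Dr$ and are integrable.
The HTL vertex thus gives neither a pole nor a logarithm, which establishes Eq.~\eqref{ga}.

{\em A check.}
The sign and size of the potential~\eqref{V} and the vertex~\eqref{vertex} can be tested at $m_D=0$.
There ${\cal A}_{ij}$ is the Fourier transform of $(\delta_{ij}-\hat p_i\hat p_j)/(p^2-\omega^2)$, whose $\omega^2$ term is $\omega^2r(\hat r_i\hat r_j-3\delta_{ij})/(32\pi)$.
The two terms of Eq.~\eqref{vertex} then give
\begin{equation}
\delta\chi\supset N_c\alpha_s\,\omega^3\left(\frac1{24\pi}+\frac1{8\pi}\right)\int\frac{dr}{r}
\;\to\;\frac{N_c\alpha_s\,\omega^3}{6\pi}\ln\frac{\mu}{-i\omega}.
\end{equation}
Therefore $2g^2C_F\operatorname{Im}\delta\chi=(2\pi/3)\,C_FN_c\alpha_s^2|\omega|^3$.
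This reproduces Eq.~\eqref{rhoe}, which Ref.~\cite{SY} obtained from a two-loop real-time calculation.

\end{document}
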